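\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the stabilization of \textsc{idla} forests in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chenavier, Coupier, Penner and Rousselle proved that the IDLA forests grown from larger and larger boxes of sources in a hyperplane of $\Z^d$, $d\geq 2$, almost surely stabilize in every strip. We give a short, self-contained proof of their theorem (Theorem~\ref{thm:stab}). Their shape estimates and multiscale percolation argument are replaced by monotonicity and a count of the mean number of occupied sites on a line. The invariance and mixing of the limiting forests (Theorem~\ref{thm:prop}) follow in a few lines.
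\end{abstract}

\section{Introduction}

In Internal Diffusion Limited Aggregation (\textsc{idla}), particles are released one at a time in $\Z^d$, and each of them performs a simple random walk until it finds a vacant site, where it settles. The model goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}. With a single source, the set of occupied sites, or \emph{aggregate}, is asymptotically a Euclidean ball \cite{LBG}, with at most logarithmic fluctuations \cite{AG,JLS}. Scaling limits for several sources were obtained in \cite{LP}.

Recording the last step of each particle turns the aggregate into a forest. Chenavier, Coupier and Rousselle \cite{CCR} constructed such a forest in $\Z^2$ with a whole line of sources. Chenavier, Coupier, Penner and Rousselle \cite{CCPR} then treated a hyperplane of sources in any dimension. Their main theorem says that the forests grown from finite boxes of sources stabilize as the box increases. The purpose of this paper is to give an elementary proof of that theorem.

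\subsection*{Construction of the finite-volume IDLA forests}

Fix $d\geq2$. The set of sources is $\cH:=\{0\}\times\Z^{d-1}$, and we put $\cH_M:=\{0\}\times\{-M,\dots,M\}^{d-1}$. Each $z\in\cH$ carries a Poisson point process $\cN_z=\{\tau_{z,1}<\tau_{z,2}<\cdots\}$ of intensity $1$ on $\mathbb{R}_+$, and simple random walks $(S_{z,j})_{j\geq1}$ on $\Z^d$ started at $z$. All these objects are independent. A \emph{particle} is a pair $p=(z,j)$. It has source $z$, emission time $\tau_p$ and trajectory $S_p$.

After discarding a null event, the emission times are distinct, each $\cN_z$ is locally finite, and each trajectory visits every hyperplane $\{x_1=h\}$, $h\in\Z$. The last property holds because the first coordinate of $S_p$ is a lazy simple random walk on $\Z$.

Let $\Lambda\subset\cH$ be finite. In the \emph{system} $\Lambda$, we start from the empty set and release the particles with source in $\Lambda$, in the order of their emission times. Write $A_t[\Lambda]$ for the set occupied by those with $\tau_p\leq t$, and $A_{t-}[\Lambda]$ for the set occupied by those with $\tau_p<t$. Particle $p$ makes
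\[
\sigma_p[\Lambda]:=\min\{m\geq0:\ S_p(m)\notin A_{\tau_p-}[\Lambda]\}
\]
steps and settles at $x=S_p(\sigma_p[\Lambda])$. If $\sigma_p[\Lambda]=0$, then $x$ is a root. Otherwise $x$ receives the \emph{incoming edge} $(S_p(\sigma_p[\Lambda]-1),x)$. The forest $\cF_t[\Lambda]$ consists of the sites of $A_t[\Lambda]$ and their incoming edges. We abbreviate $[\cH_M]$ to $[M]$.

All systems use the same clocks and the same walks. This is the \emph{natural coupling} of \cite{CCPR}, where $A_n[M]$ is denoted by $A^\dagger_n[M]$.

\subsection*{The obstacle: chains of changes}

The aggregates $A_n[M]$ increase with $M$, but the forests do not. A particle from a new source may take a site at which another particle used to settle. The displaced particle then walks further, may displace a third one, and so on. Such a cascade, called a \emph{chain of changes} in \cite{CCR,CCPR}, can modify edges far from the source that triggered it.

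\subsection*{Main results}

Let $\Z_K:=\Z\times\{-K,\dots,K\}^{d-1}$. For a graph $\cF$, let $\cF\cap\Z_K$ consist of its vertices in the strip $\Z_K$ and of its edges with at least one endpoint there. The following statement is Theorem~1.1 of \cite{CCPR}.

\begin{theorem}[Forest stabilization]\label{thm:stab}
Let $d\geq2$, $n\geq1$ and $K\geq1$. Almost surely, there is an integer $N_0$ such that
\[
\cF_n[N]\cap\Z_K=\cF_n[N_0]\cap\Z_K\qquad\text{for all }N\geq N_0 .
\]
\end{theorem}

Hence there is a forest $\cF_n$ that agrees, on any given strip, with $\cF_n[N]$ for all large $N$. These forests increase with $n$, and we call their union $\cF_\infty$. We also recover Theorem~1.2 of \cite{CCPR}. Below, $T_k$ is the translation by $k$.

\begin{theorem}\label{thm:prop}
Let $d\geq2$, and let $\cF$ denote the whole family $(\cF_n)_{1\leq n\leq\infty}$.
\begin{enumerate}
\item Almost surely, the vertex set of $\cF_\infty$ is $\Z^d$.
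\item For every $k\in\cH$, $T_k\cF$ has the same law as $\cF$.
\item This law is mixing, hence ergodic: for all measurable sets $\mathcal A$ and $\mathcal B$,
\[
\lim_{k\in\cH,\ |k|\to\infty}\PP(\cF\in\mathcal A,\ T_k\cF\in\mathcal B)=\PP(\cF\in\mathcal A)\,\PP(\cF\in\mathcal B).
\]
\end{enumerate}
\end{theorem}

\subsection*{Strategy for proving Theorem~\ref{thm:stab}}

We follow individual particles, and never examine a chain of changes. Adding sources can only lengthen the walk of a given particle. Moreover, the limiting aggregate $\bigcup_N A_n[N]$ has on average at most $n$ sites on each line orthogonal to $\cH$, which makes it too thin to contain a whole trajectory. So every particle has a \emph{final position}, at which it settles in all large systems.

It remains to exclude that some site changes its occupant infinitely often. Such a site would be occupied without being a final position. But each source emits on average $n$ particles, so the final positions already account for $n$ sites per line on average. No room is left for any other site.

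\subsection*{Comparison with earlier work}

The proof in \cite{CCR} rests on the finiteness of the components of the limiting aggregate, which is specific to $d=2$. The proof in \cite{CCPR} first confines the aggregate to a sublinear cone, refining \cite{CCPR24}, and deduces a quantitative stabilization of the aggregate. It then encodes chains of changes in a dependent Boolean model, and shows that a failure of Theorem~\ref{thm:stab} would make this model percolate at arbitrarily small intensity. A multiscale argument adapted from \cite{Gouere} gives a contradiction. We need none of these steps, nor the Abelian property. On the other hand, our argument gives no rate. In particular, it does not reprove the quantitative estimate for the aggregate \cite[Theorem~1.3]{CCPR}, which serves there as a tool for Theorem~\ref{thm:stab}.

The closest precedent for our argument is \cite[Section~2]{CCR}. It contains the monotonicity and translation invariance of the aggregates, and shows by mass transport \cite{BLPS} that the mean number of occupied sites on a line is $n$ (see \cite[Proposition~2.1]{CCPR24} for $d\geq3$). It also deduces stabilization for variants in which the sources are used one after the other. In those variants every site has a final occupant by construction, and it is noted there that the argument does not apply to Poisson clocks. What we add is to bound the mean number of occupied sites first, without attributing sites to particles, and then to use mass transport to \emph{prove} that every site has a final occupant.

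Mass transport has been used in a similar spirit for activated random walks, to relate the fixation of sites to that of particles and to prove conservation of mass; see \cite{AGG} and \cite[Section~10]{Rolla}. The idea of testing a walk at its first visit to a distant layer comes from the upper bound in \cite{LBG}. No result from these papers is used below without proof.

\subsection*{Organization of the paper}

Section~\ref{sec:agg} contains two lemmas on the aggregates. Theorem~\ref{thm:stab} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:prop} in Section~\ref{sec:prop}.

\section{The infinite aggregate}\label{sec:agg}

\subsection{Monotonicity and translations}

\begin{lemma}\label{lem:mono}
If $\Lambda\subset\Lambda'$ are finite subsets of $\cH$, then $A_t[\Lambda]\subset A_t[\Lambda']$ and $A_{t-}[\Lambda]\subset A_{t-}[\Lambda']$ for all $t$.
\end{lemma}

\begin{proof}
We check that each particle of the system $\Lambda'$ preserves the inclusion. If its source is not in $\Lambda$, only the larger aggregate grows. Otherwise, let $x$ be the site that it adds to the smaller aggregate. Before reaching $x$, its walk stays in the smaller aggregate, hence in the larger one. So either $x$ already belongs to the larger aggregate, or the particle adds $x$ to it as well.
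\end{proof}

We can therefore set
\[
A_t:=\bigcup_{\Lambda\text{ finite}}A_t[\Lambda]=\bigcup_{N\geq0}\uparrow A_t[N],
\]
and define $A_{t-}$ in the same way from the sets $A_{t-}[\Lambda]$.

The inputs $\omega_z:=(\cN_z,(S_{z,j}-z)_{j\geq1})$, $z\in\cH$, are i.i.d. So for $k\in\cH$, the shift $\theta_k\omega:=(\omega_{z-k})_{z\in\cH}$ preserves $\PP$. By construction, for all $t$,
\begin{equation}\label{eq:shift}
A_t[\Lambda+k](\theta_k\omega)=A_t[\Lambda](\omega)+k,
\qquad\text{and hence}\qquad
A_t(\theta_k\omega)=A_t(\omega)+k .
\end{equation}
The same holds with $t-$ in place of $t$.

\subsection{The mean number of sites on a line}

For $z\in\cH$, let $L_z:=z+\Z e_1$, where $e_1=(1,0,\dots,0)$. These lines partition $\Z^d$.

\begin{lemma}\label{lem:width}
For all $n\geq1$ and $z\in\cH$, we have $\EE[\#(A_n\cap L_z)]\leq n$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, it suffices to consider $L_0$. Let $M,N\geq0$. The sets $A_n[z+\cH_M]\cap L_z$, $z\in\cH_N$, are disjoint, and they are contained in $A_n[N+M]$ by Lemma~\ref{lem:mono}. By \eqref{eq:shift}, each has the same mean size as $A_n[M]\cap L_0$. Since every particle adds exactly one site,
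\[
(2N+1)^{d-1}\,\EE[\#(A_n[M]\cap L_0)]\leq\EE[\#A_n[N+M]]=n\,(2N+2M+1)^{d-1}.
\]
Letting $N\to\infty$ gives $\EE[\#(A_n[M]\cap L_0)]\leq n$. We conclude by monotone convergence as $M\to\infty$.
\end{proof}

\section{From particles to sites}\label{sec:main}

For a particle $p$, put
\[
\sigma_p:=\inf\{m\geq0:\ S_p(m)\notin A_{\tau_p-}\}\in\{0,1,\dots,\infty\}.
\]

\begin{proposition}\label{prop:particles}
Almost surely, for every particle $p$, we have $\sigma_p<\infty$, and $\sigma_p[N]=\sigma_p$ for all large $N$.
\end{proposition}

We call $X_p:=S_p(\sigma_p)$ the \emph{final position} of $p$.

\begin{proposition}\label{prop:sites}
Let $n\geq1$. Almost surely, $A_n=\{X_p:\ \tau_p\leq n\}$.
\end{proposition}

The main theorem follows at once from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The strip $\Z_{K+1}$ is a finite union of lines $L_z$, so $W:=A_n\cap\Z_{K+1}$ is a.s.\ finite by Lemma~\ref{lem:width}. By Proposition~\ref{prop:sites}, each $x\in W$ is the final position of a particle $p(x)$ emitted by time $n$. By Proposition~\ref{prop:particles}, there is $N_0$ such that, for all $N\geq N_0$ and all $x\in W$, the source of $p(x)$ lies in $\cH_N$ and $\sigma_{p(x)}[N]=\sigma_{p(x)}$.

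In every system $\cH_N$ with $N\geq N_0$, each $x\in W$ is thus added by the same particle after the same number of steps. So $A_n[N]\cap\Z_{K+1}=W$, and the incoming edges of the sites of $W$ do not depend on $N\geq N_0$. Every edge of $\cF_n[N]$ with an endpoint in $\Z_K$ is one of these edges, which completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:particles}}

Fix a particle $p$ and an integer $n\geq1$. Let $B:=A_{\tau_p-}$ if $\tau_p\leq n$, and $B:=\emptyset$ otherwise. Then $B\subset A_n$. Moreover, $B$ is determined by the clocks and the walks of the other particles, so it is independent of $S_p$.

For $h\geq1$, let $Y_h$ be the first site of $\{x_1=h\}$ visited by $S_p$. If $\tau_p\leq n$ and $\sigma_p=\infty$, then $Y_h\in B$. By \eqref{eq:shift}, all sites of $\{x_1=h\}$ have the same probability of belonging to $A_n$. Therefore
\[
\PP(\tau_p\leq n,\ \sigma_p=\infty)\leq\PP(Y_h\in B)=\sum_{y:\,y_1=h}\PP(Y_h=y)\,\PP(y\in B)\leq\PP(he_1\in A_n).
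\]
The right-hand side is summable in $h$ by Lemma~\ref{lem:width}, so the left-hand side is zero. As there are countably many pairs $(p,n)$, almost surely every $\sigma_p$ is finite.

Now the finitely many sites $S_p(m)$, $0\leq m<\sigma_p$, belong to the increasing union $A_{\tau_p-}=\bigcup_NA_{\tau_p-}[N]$, and $S_p(\sigma_p)$ does not. Hence $\sigma_p[N]=\sigma_p$ for all large $N$. \qed

\subsection{Proof of Proposition~\ref{prop:sites}}

Let $D:=\{X_p:\ \tau_p\leq n\}$. By Proposition~\ref{prop:particles}, each particle $p$ settles at $X_p$ in all large systems $\cH_N$. It follows that $D\subset A_n$, and that distinct particles have distinct final positions.

For $z,z'\in\cH$, let
\[
f(z,z'):=\EE\big[\#\{j\geq1:\ \tau_{z,j}\leq n,\ X_{z,j}\in L_{z'}\}\big].
\]
By \eqref{eq:shift} for the sets $A_{t-}$, we have, for $k\in\cH$,
\begin{equation}\label{eq:shift2}
\tau_{z+k,j}(\theta_k\omega)=\tau_{z,j}(\omega),\qquad
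\sigma_{z+k,j}(\theta_k\omega)=\sigma_{z,j}(\omega),\qquad
X_{z+k,j}(\theta_k\omega)=X_{z,j}(\omega)+k .
\end{equation}
Thus $f(z,0)=f(0,-z)$. The final positions are distinct, and every particle from the source $0$ has its final position on exactly one line. So
\[
\EE[\#(D\cap L_0)]=\sum_{z\in\cH}f(z,0)=\sum_{z\in\cH}f(0,-z)=\EE[\#(\cN_0\cap[0,n])]=n .
\]
Since $D\subset A_n$, Lemma~\ref{lem:width} now gives $\EE[\#((A_n\setminus D)\cap L_0)]\leq n-n=0$. By translation the same is true on every line $L_z$, so $A_n=D$ almost surely. \qed

\section{Proof of Theorem~\ref{thm:prop}}\label{sec:prop}

For the first item, fix $x\in\Z^d$ and a nearest-neighbour path $\gamma$ from $0$ to $x$. Almost surely, infinitely many of the independent walks $S_{0,j}$ begin by following $\gamma$. In the system $\{0\}$, each such particle settles on $\gamma$, unless all the sites of $\gamma$ are already occupied. Hence $x\in A_n[0]\subset A_n$ for all large $n$.

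The proof of Theorem~\ref{thm:stab} shows that $\cF_n$ has vertices $X_p$, for $\tau_p\leq n$, and edges $(S_p(\sigma_p-1),X_p)$, for $\tau_p\leq n$ and $\sigma_p\geq1$. By \eqref{eq:shift2}, $\cF$ is therefore a measurable function of $\omega$ such that $\cF(\theta_k\omega)=T_k\cF(\omega)$ almost surely. Since $\theta_k$ preserves $\PP$, the second item follows.

For the third item, it suffices to show that $\PP(E\cap\theta_k^{-1}E')\to\PP(E)\PP(E')$ as $|k|\to\infty$, for any events $E$ and $E'$. If both events depend on finitely many of the i.i.d.\ variables $\omega_z$, then equality holds for large $|k|$. Arbitrary events can be approximated in probability by such events, and the error is uniform in $k$ because $\theta_k$ preserves $\PP$. \qed

\begin{thebibliography}{99}

\bibitem{AGG} G.~Amir and O.~Gurel-Gurevich. On fixation of activated random walks. \emph{Electron. Commun. Probab.} 15 (2010), 119--123.

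\bibitem{AG} A.~Asselah and A.~Gaudilli\`ere. Sublogarithmic fluctuations for internal DLA. \emph{Ann. Probab.} 41 (2013), 1160--1179.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} 9 (1999), 29--66.

\bibitem{CCPR24} N.~Chenavier, D.~Coupier, K.~Penner and A.~Rousselle. IDLA with sources in a hyperplane of $\Z^d$. arXiv:2403.12590 (2024).

\bibitem{CCPR} N.~Chenavier, D.~Coupier, K.~Penner and A.~Rousselle. Construction of ergodic IDLA forests in $\Z^d$. arXiv:2506.10476 (2025).

\bibitem{CCR} N.~Chenavier, D.~Coupier and A.~Rousselle. The bi-dimensional directed IDLA forest. \emph{Ann. Appl. Probab.} 33 (2023), 2247--2290. arXiv:2009.12090.

\bibitem{DF} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.

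\bibitem{Gouere} J.-B.~Gou\'er\'e. Subcritical regimes in some models of continuum percolation. \emph{Ann. Appl. Probab.} 19 (2009), 1292--1318.

\bibitem{JLS} D.~Jerison, L.~Levine and S.~Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} 25 (2012), 271--301.

\bibitem{LBG} G.~F.~Lawler, M.~Bramson and D.~Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20 (1992), 2117--2140.

\bibitem{LP} L.~Levine and Y.~Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.} 111 (2010), 151--219.

\bibitem{MD} P.~Meakin and J.~M.~Deutch. The formation of surfaces by diffusion limited annihilation. \emph{J. Chem. Phys.} 85 (1986), 2320--2325.

\bibitem{Rolla} L.~T.~Rolla. Activated random walks on $\Z^d$. \emph{Probab. Surv.} 17 (2020), 478--544.

\end{thebibliography}

\end{document}
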